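\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\be}{\bar{\epsilon}}
\renewcommand{\P}{\mathcal{P}}

\title{Samelson products in $p$-localized simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\begin{document}

\begin{abstract}
At a prime $p$, a compact simple Lie group splits into factors indexed by residue classes modulo $p-1$. For every simply connected simple Lie group and every prime, we decide which Samelson products of the factor inclusions vanish. We compute their orders in the quasi-$p$-regular exceptional groups and, on generating complexes, in $\SU(n)$ for $2n\le p(p-1)$. Three products recorded as non-trivial turn out to vanish, and $\F_4$ turns out to be homotopy commutative at the prime $7$.
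\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact, simply connected, simple Lie group of type $t(G)$, so that $G$ is rationally the product of the spheres $S^{2d-1}$, $d\in t(G)$. Fix a prime $p$ and put $q=p-1$. Sort $t(G)$ into residue classes modulo $q$. Let $t_p(G)$ be the set of least elements of the classes, let $D_i$ be the class of $i\in t_p(G)$, and put $r_i=|D_i|$. The mod $p$ decomposition \cite{MNT,W} is an equivalence
$$G\simeq_{(p)}\prod_{i\in t_p(G)}B_i$$
in which $B_i$ has type $D_i$. For $\Spin(2n)$ and odd $p$ we use the finer splitting into the factors of $\Spin(2n-1)$ and the sphere $\theta\colon S^{2n-1}\to\Spin(2n)$ which classifies the tangent bundle of $S^{2n}$. The commutator map of $G_{(p)}$ is assembled from the Samelson products $\langle\epsilon_i,\epsilon_j\rangle$ of the inclusions $\epsilon_i\colon B_i\to G_{(p)}$. These inclusions are normalized in Section 2, and for $\Spin(2n)$ in Section 3. We ask when the products vanish and what their orders are.

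We first review what is known. The group $G$ is $p$-regular if all factors are spheres. It is quasi-$p$-regular if each factor is a sphere or the sphere bundle $B(2i-1,2i-1+2q)$ with attaching map $\alpha_1$. For exceptional groups the latter means $p\ge5$ for $\G_2,\F_4,\E_6$ and $p\ge11$ for $\E_7,\E_8$ \cite{MT}. The $p$-regular classical groups are treated in \cite{B,Ma,KT}, and iterated products in quasi-$p$-regular $\SU(n)$ in \cite{Ki}. For exceptional groups, Hasui, Kishimoto, Miyauchi and Ohsita \cite{HKMO} considered vanishing in the quasi-$p$-regular range. The two results on either side of that range are as follows, and we shall use both.

\begin{theorem}[Hasui, Kishimoto and Ohsita \cite{HKO}; Kishimoto, Ohsita and Takeda \cite{KOT}]\label{known}
\leavevmode
\begin{enumerate}
\item If $G$ is exceptional and $p$-regular, then $\langle\epsilon_i,\epsilon_j\rangle\ne0$ exactly when $i+j-q\in t(G)$.
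\item For $(G,p)=(\E_7,5),(\E_7,7),(\E_8,7)$, the only trivial product is $\langle\epsilon_2,\epsilon_2\rangle$ in $\E_8$ at $7$.
\end{enumerate}
\end{theorem}

Less is known about orders. Products with $S^3$ are computed in \cite{HKST}, and So \cite{So} gives bounds for the order of the commutator map of quasi-$p$-regular groups.

Our first theorem replaces the vanishing criterion of \cite{HKMO} by a formula for the order. If no $k\in t_p(G)$ is congruent to $i+j$ modulo $q$, put $\nu(i,j)=0$. Otherwise put
$$\nu(i,j)=\max\Bigl\{0,\ \frac{2(i+j-k)}{q}+r_i+r_j-r_k-2-\delta\Bigr\},$$
where $\delta=1$ if $k=r_k=2$, and $\delta=0$ otherwise.

\begin{theorem}\label{main}
Let $G$ be exceptional and quasi-$p$-regular. Then $\langle\epsilon_i,\epsilon_j\rangle$ has order $p^{\nu(i,j)}$, except in the following cases, in which it is trivial:
\begin{center}
\begin{tabular}{lll}
$\F_4,\E_6$&$p=7$&$\{i,j\}=\{2,6\},\{6,6\}$\\
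$\E_7$&$p=11$&$\{i,j\}=\{2,8\},\{8,10\}$\\
&$p=13$&$\{i,j\}=\{6,6\}$\\
$\E_8$&$p=19$&$\{i,j\}=\{2,12\},\{12,12\},\{12,18\}$.
\end{tabular}
\end{center}
\end{theorem}

\begin{corollary}\label{commutator}
If moreover $(G,p)\ne(\E_6,5)$, the order of the commutator map of $G_{(p)}$ is the largest of these orders. For $\E_8$ at $p=11,13,17,19$ it is $11^4,13^4,17^3,19^2$. The group $\F_4$ is homotopy commutative at the prime $7$.
\end{corollary}

\begin{remark}
These statements disagree with the literature in two places.

According to \cite[Theorem 1.2]{HKMO}, the products for $(\E_6,7,\{6,6\})$, $(\E_7,13,\{6,6\})$ and $(\E_8,19,\{12,18\})$ are non-trivial. We use none of the tables of that paper. Its values of $\P^1$ for $(\E_6,7)$ and $(\E_8,19)$ are incompatible with the relation $\P^1\P^1x=2x^p$ for $x\in H^4$.

McGibbon \cite{M} lists $\Sp(2)$ at $3$ and $\G_2$ at $5$ as the only homotopy commutative cases with $p<2\max t(G)$. The pair $(\F_4,7)$ must be added. Proposition \ref{F4} checks this case by an elementary calculation which does not depend on Section 4.
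\end{remark}

The next two theorems cover every pair $(G,p)$ not yet mentioned.

\begin{theorem}\label{small}
Suppose that $p=2$, or that $G$ is exceptional and $p=3$, or that $(G,p)=(\E_8,5)$. Then every $\langle\epsilon_i,\epsilon_j\rangle$ is non-trivial.
\end{theorem}

\begin{theorem}\label{classical}
Let $p$ be odd.
\begin{enumerate}
\item In $\SU(n)$, the product $\langle\epsilon_i,\epsilon_j\rangle$ is trivial if and only if the integers
$$\frac{(a+b-1)!}{(a-1)!\,(b-1)!}\qquad(a\in D_i,\ b\in D_j,\ a+b>n)$$
are all prime to $p$ and all congruent modulo $p$.
\item The same criterion holds in $\Sp(n)$ with $2n$ in place of $n$, and in $\Spin(2n+1)$ and $\Spin(2n+2)$ with $2n+1$ in place of $n$.
\item In $\Spin(2n)$, we have $\langle\epsilon_i,\theta\rangle\ne0$ exactly when $i=q$, and $\langle\theta,\theta\rangle\ne0$ exactly when $p<2n$.
\end{enumerate}
\end{theorem}

The integers in (1) are the orders which Bott \cite{B} found for products of spheres in $\mathrm U(a+b-1)$. As an example, $\langle\epsilon_3,\epsilon_5\rangle$ vanishes in $\SU(15)$ at $p=7$, because the three integers concerned are all $5$ modulo $7$.

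For the classical groups we also compute the order of the restriction $\langle\be_i,\be_j\rangle$ to the generating complexes $A_i\subset B_i$ of Section 2. Put $M=\max D_i-1$ and $M'=\max D_j-1$, and write
$$M=pM_1+M_0,\qquad M'=pM_1'+M_0',\qquad N=\lfloor(M+M'+1-n)/q\rfloor$$
with $0\le M_0,M_0'<p$. If $N<0$, the product is trivial by Theorem \ref{classical}.

\begin{theorem}\label{orders}
Let $G=\SU(n)$ with $2n\le pq$, and suppose $N\ge0$. The order of $\langle\be_i,\be_j\rangle$ is:
\begin{enumerate}
\item $p^{N+1}$ if $M_0+M_0'+N\ge q$, except that it is $p$ when $N=1$ and $M_0=M_0'=q$;
\item $p^N$ if $M_0+M_0'+N<q$, except that it is $1$ when $N=1$ and $M_1(M_0'+1)\equiv M_1'(M_0+1)\bmod p$.
\end{enumerate}
If $p\ge5$ and $n<2p$, this is also the order of $\langle\epsilon_i,\epsilon_j\rangle$. The result carries over to the other classical groups as in Theorem \ref{classical}(2).
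\end{theorem}

Thus vanishing is decided for all $G$ and $p$. We do not determine the orders outside the ranges of Theorems \ref{main} and \ref{orders}.

There are three steps. Section 2 expresses the order through the Chern character of one $K$-theory class, developing the method of Hamanaka and Kono \cite{HK} and of \cite{HKMO}. Section 3 evaluates this invariant for classical groups as an integral of integer-valued polynomials. Sections 4 and 5 evaluate it for exceptional groups. There the main point is that, modulo $p$, the operation $\P^1$ is the gradient of one of Saito's flat coordinates, so its quadratic part is given by the four-point functions of a simple singularity. This removes the need for computer calculation. Section 6 treats the small primes.

\section{Samelson products and Chern characters}

From now on everything is localized at $p$, and $p$ is odd until Section 6.

If $G$ is classical or quasi-$p$-regular, then $B_i$ contains a co-H-space $A_i$ with one cell of dimension $2d-1$ for each $d\in D_i$, and $H_*(B_i)=\Lambda(\widetilde H_*(A_i))$ \cite{MNT}. Put $\be_i=\epsilon_i|_{A_i}$. If $r_i\le p-2$, then $B_i$ is a retract of $\Omega\Sigma A_i$ \cite{CN}. In this case, following \cite{Th}, we take $\epsilon_i$ to be the composite $B_i\to\Omega\Sigma A_i\to G$ extending $\be_i$.

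The inclusions
\begin{equation}\label{Harris}
\begin{gathered}
\Sp(n)\to\SU(2n),\qquad\Spin(2n+1)\to\SU(2n+1),\\
\Spin(2n-1)\to\Spin(2n),\qquad\F_4\to\E_6
\end{gathered}
\end{equation}
have left homotopy inverses \cite{Ha}. So they preserve the orders of Samelson products, and we choose the decompositions compatibly with them.

\begin{lemma}[cf.\ \cite{Ki,So}]\label{AB}
Suppose $r_i,r_j\le p-2$. Then $\langle\epsilon_i,\epsilon_j\rangle$ is trivial if and only if $\langle\be_i,\be_j\rangle$ is. If $p\ge5$ and $r_i\le2$, the two products have the same order.
\end{lemma}

\begin{proof}
The maps $\epsilon_i,\epsilon_j$ factor through stages $J_c(A_i),J_{c'}(A_j)$ of the James construction, and $A_i^c\to J_c(A_i)$ has a section after suspension. So it suffices to bound the order of the commutator $[a_1\cdots a_c,\,a'_1\cdots a'_{c'}]$ in $[A_i^c\times A_j^{c'},G]$, where $a_s,a'_t$ are $\be_i,\be_j$ composed with the projections. This commutator is a product of conjugates of the elements $[a_s,a'_t]$, which are pullbacks of $\langle\be_i,\be_j\rangle$. The first statement follows.

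All these conjugates lie in the normal subgroup $[A_i^c\wedge A_j^{c'},G]$, whose nilpotency class is at most $\mathrm{cat}\,A_i^c\le c$. If $r_i\le2$ and $p\ge5$, we may take $c\le\dim B_i/(2i-1)\le2+2q/3<p$. In a nilpotent group of class less than $p$, the elements killed by a given power of $p$ form a subgroup. This proves the second statement.
\end{proof}

Let $\alpha\colon A\to G$ and $\alpha'\colon A'\to G$ be maps from finite co-H-spaces with cells in odd dimensions only. We denote their adjoints by the same letters. Put
$$Y=\Sigma A\wedge\Sigma A',\qquad H=\widetilde H^*(Y;\Q),\qquad L=\ch\widetilde K(Y)\subset H.$$
Let $H_m$ be the part of $H$ of dimension $2m$, and put $H_G=\bigoplus_{d\in t(G)}H_d$. For the augmentation ideal $I$ of $H^*(BG;\Q)$, define
$$\partial\colon I^2\to H,\qquad\partial(xx')=\alpha^*x\otimes\alpha'^*x'+\alpha^*x'\otimes\alpha'^*x.$$
This map kills $I^3$. For $\xi\in\widetilde K(BG)$, put
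$$\omega(\xi)=\sum_{m\notin t(G)}\partial\,\ch_m\xi,$$
and let $o(\xi)$ be the order of $\omega(\xi)$ in $H/(L+H_G)$.

When $G$ is exceptional and quasi-$p$-regular, we use the following classes. For $l\in t_p(G)$, choose $\xi_l\in\widetilde K(BG)$ such that $\ch\,\xi_l$ begins with a generator $x_l\in H^{2l}(BG;\Z_{(p)})$. By the Adams splitting of $K$-theory, we may assume $\ch_m\xi_l=0$ unless $m\equiv l\bmod q$. By \cite{A1}, for $s<p$ the class $p^s\ch_{l+sq}\xi_l$ is integral and
\begin{equation}\label{Adams}
p^s\ch_{l+sq}\xi_l\equiv\frac{(-\P^1)^s}{s!}x_l\mod p.
\end{equation}
If $r_l=2$, then $\P^1x_l$ is a generator. So for a primitive root $g$ modulo $p^2$, the classes $\xi_l,\psi^g\xi_l$ generate $\widetilde K(\Sigma A_l)$. The suspensions of all these classes therefore generate the algebra $K^*(G)$.

\begin{proposition}\label{criterion}
The number $o(\xi)$ divides the order of $\langle\alpha,\alpha'\rangle$. For $\alpha=\be_i$ and $\alpha'=\be_j$, equality holds in the following cases:
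\begin{enumerate}
\item $G=\SU(n)$, $\xi$ is the reduced standard representation, and $\max D_i+\max D_j<n+pq$;
\item $G$ is exceptional and quasi-$p$-regular, and $\xi=\xi_k$ with $k\equiv i+j\bmod q$.
\end{enumerate}
In case (2), if there is no such $k$, the product is trivial.
\end{proposition}

\begin{proof}
Multiplying $\alpha$ by an integer multiplies both $\langle\alpha,\alpha'\rangle$ and $\omega(\xi)$ by that integer. So we need only compare their vanishing. The space $Z=\Sigma A\times\Sigma A'$ is the cone of the Whitehead product $X=\Sigma A\wedge A'\to\Sigma A\vee\Sigma A'$. We call the $Y$-component of a class on $Z$ its mixed part.

If $\langle\alpha,\alpha'\rangle=0$, then $\alpha\vee\alpha'$ extends to $\mu\colon Z\to BG$. For $x\in I^2$ the mixed part of $\mu^*x$ is $\partial x$. The mixed part of $\ch\,\mu^*\xi$ lies in $L$, so $\omega(\xi)\in L+H_G$.

Conversely, suppose $\omega(\xi)\in L+H_G$. In case (1), let $\rho\colon BG\to E$ be the map $B\SU(n)\to B\SU$. In case (2), let $\rho$ be the map to a product $E$ of copies of $B\SU$ given by all $\xi_l$ and $\psi^g\xi_l$. The classes $\ch_d\xi$, for $d\in t(G)$ in case (1) and $d\in D_k$ in case (2), belong to a system of polynomial generators. So their mixed parts can be prescribed freely. Hence $\alpha\vee\alpha'$ has an extension $\mu_0\colon Z\to BG_\Q$ for which the mixed part of $\mu_0^*\ch\,\xi$ lies in $L$. The same is then true for $\psi^g\xi$, and the mixed part for $\xi_l$ with $l\ne k$ is zero.

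Thus $\rho\mu_0$ is the rationalization of an extension $Z\to E$ of $\rho(\alpha\vee\alpha')$. The homotopy may be taken relative to the wedge, since $E_\Q$ has homotopy in even degrees only. This extension lifts the Whitehead product to the fiber $F$ of $\rho$, and the lift is rationally trivial because of $\mu_0$.

It remains to show that $[X,F]$ is torsion free. The groups $\pi_{\rm even}(F)$ are torsion. By induction over the cells of $X$, it is enough that $\pi_{2m-1}(F)$ be torsion free whenever $H_m\ne0$. We use Toda's calculation \cite{To}. In stems at most $2pq-3$, the torsion of $\pi_*(S^{2d-1})$ consists of a group $\Z/p$ generated by $\alpha_s$ in stem $2sq-1$ for $1\le s<p$, and a group $\Z/p$ in stem $2sq-2$ for $d\le s<p$.

In case (1), $F=\SU/\SU(n)$ is built by fibrations from the spheres $S^{2d-1}$ with $d>n$. Since $m<2d$ and $m-d\le pq-2$, the groups $\pi_{2m-1}(S^{2d-1})$ are torsion free. As the even homotopy groups of these spheres are torsion, $\pi_{2m-1}(F)$ is torsion free.

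In case (2), the torsion of $\pi_{2m-1}(F)$ is the kernel of $\rho_*$ on $\pi_{2m}(BG;\Q/\Z)$. This is the kernel of
$$\pi_{2m-1}(G;\Q/\Z)\to\mathrm{Hom}(K^{-1}(G),\Q/\Z).$$
Injectivity of such a map passes from the base and fiber of a fibration to the total space, provided that restriction to the fiber is onto in $K^{-1}$. So it suffices to check it for $S^{2d-1}$, $d\in t(G)$. For $m=d$ it is clear. For $m\ne d$ the map is the complex $e$-invariant on $\pi_{2m-2}(S^{2d-1})$, which detects $\alpha_s$ \cite{A2}. Toda's range $m-d<pq$ covers all cases but $(p,m,d)=(5,24,2)$. There the exact sequence $\pi_{45}(S^9)\to\pi_{46}(S^3)\to\pi_{46}(S^{11})$ of \cite[Chapter XIII]{To} gives $\pi_{46}(S^3)=0$.
\end{proof}

\section{Classical groups}

Let $G=\SU(n)$, and let $\xi$ be the reduced standard representation. We keep the notation $M,M',N$ for all $n$. Put
$$\bb(m,m')=\int_0^1t^m(1-t)^{m'}dt=\Bigl((m+m'+1)\binom{m+m'}{m}\Bigr)^{-1}.$$
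The integers in Theorem \ref{classical} are the reciprocals of the $\bb(a-1,b-1)$. Let $\Lambda$ be the module of rational polynomials
$$f(X,Y)=\sum c_{ab}X^{a-1}Y^{b-1}\qquad(a\in D_i,\ b\in D_j,\ a+b>n)$$
which map $\Z^2$ into $\Z_{(p)}$. Write $\int f=\int_0^1f(t,1-t)\,dt$.

\begin{lemma}\label{integral}
The number $o(\xi)$ is the least power of $p$ which multiplies $\int f$ into $\Z_{(p)}$ for all $f\in\Lambda$.
\end{lemma}

\begin{proof}
Let $s_m=m!\,\ch_m\xi$. For $m>n$, the relation $c_m=0$ gives
$$\frac{s_m}m\equiv\frac12\sum_{a+b=m}\frac{s_a}a\,\frac{s_b}b\mod I^3.$$
Writing $y_a$ for the pullback of $\ch_a\xi$ to $\Sigma A_i$ or $\Sigma A_j$, we get
$$\omega(\xi)=\sum_{a+b>n}\bb(a-1,b-1)\,y_a\otimes y_b.$$
The group $\widetilde K(\Sigma A_i)$ is generated by the classes $\lambda^l\xi=\pm\psi^l\xi/l$, whose Chern characters are $\pm\sum_al^{a-1}y_a$. So the linear forms $y_a\otimes y_b\mapsto c_{ab}$ which vanish on $H_G$ and are integral on $L$ are exactly the elements of $\Lambda$. The value of $f$ on $\omega(\xi)$ is $\int f$.
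\end{proof}

Write $m=pm_1+m_0$ and $m'=pm_1'+m_0'$ with $0\le m_0,m_0'<p$. By Lucas' theorem, $\bb(m,m')$ is a unit if and only if $m_0+m_0'<q$ and $p\nmid\binom{m_1+m_1'}{m_1}$. In that case
\begin{equation}\label{Lucas}
\bb(m,m')\equiv\bb(m_0,m_0')\binom{m_1+m_1'}{m_1}^{-1}\mod p.
\end{equation}
If $m\ge p$ and $\bb(m,m')$, $\bb(m-q,m')$ are units, it follows that
$$m_1(m_0+m_0'+2)\,\bb(m-q,m')\equiv(m_1+m_1')(m_0+1)\,\bb(m,m').$$
So $\bb(m-q,m')\equiv\bb(m,m')$ implies the symmetric condition
\begin{equation}\label{star}
m_1(m_0'+1)\equiv m_1'(m_0+1)\mod p,
\end{equation}
and the converse holds if $p\nmid m_1+m_1'$.

\begin{lemma}\label{three}
If $M,M'\ge p$ and $\bb(M,M')$ is a unit, then \eqref{star} fails for one of the pairs $(M,M')$, $(M-q,M')$, $(M,M'-q)$.
\end{lemma}

\begin{proof}
Otherwise, subtracting the first congruence from the other two gives $M_1'\equiv-M_0'-1$ and $M_1\equiv-M_0-1$. The last base $p$ digits of $M_1$ and $M_1'$ then have sum $2q-M_0-M_0'\ge p$. Hence $p$ divides $\binom{M_1+M_1'}{M_1}$, a contradiction.
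\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
(1) Suppose the product is trivial. Apply Lemma \ref{integral} to the elements of $\Lambda$ of the forms $X^mY^{m'}$, $(X^{m+q}-X^m)Y^{m'}/p$ and $X^m(Y^{m'+q}-Y^{m'})/p$. This shows that the listed integers are prime to $p$ and congruent.

Conversely, assume this condition. If $N\ge2$, then $M,M'\ge2q$. Equality $M=2q$ is impossible, because $\bb(q,M')$ is not a unit, and likewise for $M'$. So \eqref{star} holds for the three pairs of Lemma \ref{three}, which is absurd. Hence $N\le1$, and every $f\in\Lambda$ has the form
$$c_0X^MY^{M'}+c_1X^{M-q}Y^{M'}+c_2X^MY^{M'-q}.$$
Evaluation at $(1,1),(g,1),(1,g)$, with $g$ a primitive root modulo $p^2$, shows that $c_0+c_1+c_2$, $pc_1$ and $pc_2$ are integral. So $\int f$ is integral, and $\langle\be_i,\be_j\rangle=0$ by Proposition \ref{criterion}.

Since $N\le1$ and $M,M'\ge n-q$, we have $M,M'\le3q-2$, so $r_i,r_j\le3$. For $p\ge5$, Lemma \ref{AB} applies. For $p=3$, inspection of the cases $M,M'\le4$ shows that the condition holds only for $n=4,5$ and $i=j=2$. Then $\epsilon_2$ is the inclusion of $\Sp(2)$, which is homotopy commutative at $3$ \cite{M}.

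(2) This follows from the above and \eqref{Harris}.

(3) By \cite{Ma}, the odd part of the order of $\langle\theta,\theta\rangle$ is that of $(2n-1)!$.

Let $i=q$, and suppose that $\be_q\vee\theta$ extends to $\mu\colon\Sigma A_q\times S^{2n}\to B\Spin(2n)$. The Euler class $e$ satisfies $\P^1e=e\sum_at_a^q$. Its pullback $\mu^*e$ is twice the generator of $H^{2n}(S^{2n})$, so $\P^1\mu^*e=0$. But $\sum_at_a^q$ is indecomposable modulo $p$, so $\mu^*(e\sum_at_a^q)\ne0$. This is a contradiction.

Now let $i\ne q$. Let $\Psi$ be the loop of an unstable Adams operation of degree $g$ on $B\Spin(2n)$, compatible with $B\Spin(2n-1)$ \cite{W}. The group $\pi_{2n-1}(\Spin(2n))$ is torsion free, so $\Psi\theta=g^n\theta$. In $\mathrm{SO}(2n)$, the point $\theta(v)$ is the product of the reflections in $v$ and in the base point. Hence $u\theta(v)u^{-1}=\theta(uv)$ for $u\in\mathrm{SO}(2n-1)$. So, as in \cite{JW}, for any $f\colon X\to\Spin(2n-1)$ we have $\langle f,\theta\rangle=\theta\circ Jf$ for a map $Jf\colon X\wedge S^{2n-1}\to S^{2n-1}$. It follows that
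$$g^n\langle\Psi f,\theta\rangle=\Psi\langle f,\theta\rangle=g^n\langle f,\theta\rangle,$$
and therefore $f^{-1}\cdot\Psi f$ commutes with $\theta$ up to homotopy.

Replacing $f$ by $f^{-1}\cdot\Psi f$ multiplies the pullback of the transgressive generator of dimension $2d-1$ by $g^d-1$. This is a unit for $d\in D_i$. We normalize the inclusion by making this replacement for $f=\be_i$ if $r_i\le p-2$, and for $f=\epsilon_i$ otherwise. Then $\langle\epsilon_i,\theta\rangle=0$, by the proof of Lemma \ref{AB} in the first case.
\end{proof}

For Theorem \ref{orders} we need one more fact.

\begin{lemma}\label{Jacobi}
If $\lambda,\lambda'\ge0$ and $\lambda+\lambda'+2d+1<p$, the form $\int_0^1S^\lambda(1-S)^{\lambda'}E_1E_2\,dS$ on polynomials $E_1,E_2$ of degree at most $d$ is non-degenerate modulo $p$.
\end{lemma}

\begin{proof}
Its Gram determinant is the product of the squared norms of the monic Jacobi polynomials, namely
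$$\prod_{l=0}^d\frac{l!\,(l+\lambda)!\,(l+\lambda')!\,(l+\lambda+\lambda')!}{(2l+\lambda+\lambda')!\,(2l+\lambda+\lambda'+1)!}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{orders}]
By Proposition \ref{criterion}, Lemma \ref{AB} and \eqref{Harris}, it suffices to compute $o(\xi)$. Put $\sigma=M_1+M_1'$. The hypothesis gives $\sigma+1<p$, $N<p$ and $M+M'+1<p^2$. From $Nq\le M$ we get $(N-M_1)q\le M_1+M_0$. So $N\le M_1+1$, and equality forces $M_0+N\ge p$. The same holds for $M'$.

An element of $\Lambda$ is $X^MY^{M'}$ times a polynomial of degree at most $N$ in $(X^{-q}-1)/p$ and $(Y^{-q}-1)/p$. This polynomial is integer-valued of degree less than $p$, so its coefficients are integral. Hence $\Lambda$ lies in the span of
$$f_{rs}=X^{M-rp}Y^{M'-sp}\Bigl(\frac{X-X^p}p\Bigr)^r\Bigl(\frac{Y-Y^p}p\Bigr)^s\qquad(r+s\le N),$$
and $f_{rs}\in\Lambda$ if $r\le M_1$ and $s\le M_1'$. We have $\int f_{rs}=\pm\Delta_{rs}/p^{r+s}$, where
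$$\Delta_{rs}=\sum_{k,l}(-1)^{k+l}\binom rk\binom sl\,\bb(M-kq,M'-lq).$$
Each $p\,\bb$ occurring here is integral, so $o(\xi)\le p^{N+1}$.

\emph{Case (1).} For a polynomial $\phi=\sum\phi_lt^l$, put $C\phi=\sum_{l\ge1}\phi_{lp-1}S^{l-1}$; this is the Cartier operator. If $\phi$ is integral of degree less than $p^2-1$, then $p\int_0^1\phi\,dt\equiv\int_0^1C\phi\,dS\bmod p$. Also $C(t^p\phi)=S\,C\phi$. So for $r+s=N$, $r\le M_1$, $s\le M_1'$,
\begin{equation}\label{caseA}
p\Delta_{rs}\equiv\pm\int_0^1S^{M_1-r}(1-S)^{M_1'-s}E\,dS,\qquad E=C\bigl(t^{M_0}(1-t)^{M_0'}(t^p-t)^N\bigr)\in\Z/p[S].
\end{equation}
The polynomial $E$ is the coefficient of $t^{p-1}$, plus $S$ times that of $t^{2p-1}$, in $t^{M_0}(1-t)^{M_0'}(S-t)^N$. So $\deg E\le N$. Put $l=\max\{0,q-M_0-M_0'\}\le N$. Unless $M_0=M_0'=q$, the coefficient of $S^{N-l}$ in $E$ is $\pm\binom Nl\binom{M_0'}{q-l-M_0}\ne0$. If $M_0=M_0'=q$, the coefficient of $S^N$ is $1-N$, and $E=0$ for $N=1$.

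Consider the exceptional case $N=1$, $M_0=M_0'=q$, in which $M=M'$. Either $M_1=0$ and $f_{00}$ spans $\Lambda$, or $\Delta_{10}$ and $\Delta_{01}$ are integral by \eqref{caseA}. As $\Delta_{00}$ is not integral, $o(\xi)=p$.

In all other cases $E\ne0$. Put $\varepsilon=\max\{0,N-M_1\}$ and $\varepsilon'=\max\{0,N-M_1'\}$. If $\varepsilon=1$, then $M_0+N\ge p$, so $S$ divides $E$. Likewise $1-S$ divides $E$ if $\varepsilon'=1$. Thus $E=S^\varepsilon(1-S)^{\varepsilon'}E_0$ with $\deg E_0\le d=N-\varepsilon-\varepsilon'$. The factors $S^{M_1-r}(1-S)^{M_1'-s}$ in \eqref{caseA} span the multiples of $S^{M_1-N+\varepsilon}(1-S)^{M_1'-N+\varepsilon'}$ by polynomials of degree at most $d$. Since $\sigma+1<p$, Lemma \ref{Jacobi} shows that some $p\Delta_{rs}$ is a unit. Hence $o(\xi)=p^{N+1}$.

\emph{Case (2).} Here $N\le M_1,M_1'$, and all the $\bb$ are units. So all $f_{rs}$ lie in $\Lambda$, and $o(\xi)\le p^N$. This settles $N=0$, and $N=1$ follows from \eqref{star}. Let $N\ge2$ and $r+s=N$. By \eqref{Lucas},
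$$\bb(M-kq,M'-lq)\equiv(\sigma+1-k-l)\,\bb(M_1-k,M_1'-l)\,\bb(M_0+k,M_0'+l).$$
Summing over $k$ and $l$ gives
$$\Delta_{rs}\equiv\pm\iint S^{M_1-r}(1-S)^{M_1'-s}\,t^{M_0}(1-t)^{M_0'}(S-t)^{N-1}\bigl((\sigma+1)(S-t)+Nt-s\bigr)\,dt\,dS$$
over the unit square. Add to the integrand the $S$-derivative of
$$S^{M_1-r+1}(1-S)^{M_1'-s+1}\,t^{M_0}(1-t)^{M_0'}(S-t)^{N-1},$$
which has integral zero. This cancels the term $-s$. Integrating over $t$, we get $\Delta_{rs}\equiv\pm\int_0^1S^{M_1-r}(1-S)^{M_1'-s}E'\,dS$, where
$$E'=\sum_{k=0}^{N-1}(-1)^k\binom{N-1}k\bigl((M_1-k)\,\bb(M_0+k,M_0')-(\sigma-k)\,\bb(M_0+k+1,M_0')\bigr)S^{N-1-k}.$$
The $k$-th coefficient vanishes modulo $p$ exactly when \eqref{star} holds for $(M-kq,M')$. If all these $\Delta_{rs}$ were divisible by $p$, then $E'\equiv0$ by Lemma \ref{Jacobi}. So \eqref{star} would hold for $(M,M')$ and $(M-q,M')$, and by symmetry for $(M,M'-q)$. This contradicts Lemma \ref{three}. Hence $o(\xi)=p^N$.
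\end{proof}

\section{Cohomology of $BG$ and flat coordinates}

In this section $G=\E_6,\E_7,\E_8$ is quasi-$p$-regular but not $p$-regular. Let $\ell$ be its rank and $h=\max t(G)$. Then $p$ is a good prime, $p\nmid h$, and $p+1\in t(G)$. The ring $R=H^*(BG;\Z_{(p)})$ is the ring of invariants of the Weyl group $W$ in $\Z_{(p)}[\mathfrak t]$, and the same is true modulo $p$. We grade $R$ by polynomial degree. The letter $I$ denotes the augmentation ideal for any coefficients.

Put $P_m=\sum_\beta\beta^m$ and $\Delta=\prod_\beta\beta$, where $\beta$ runs over all roots. The Killing form $K=\sum_\beta\beta\otimes\beta$ is unimodular over $\Z_{(p)}$. Let $\{x,x'\}$ be the $K$-product of the gradients of $x$ and $x'$. Note that $\{I,I^n\}\subset I^n$. For a root $\gamma$ we have $\sum_\beta\{\beta,\gamma\}\beta=\gamma$, so $\{P_{p+1},\gamma\}\equiv\gamma^p$. Hence
\begin{equation}\label{gradient}
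\P^1\equiv\{P_{p+1},-\}\mod p.
\end{equation}

We use the following simple singularities $f(X,Y)$, each of degree $h$.
\begin{center}
\begin{tabular}{llll}
&$f$&$\deg X,\deg Y$&degrees $u$ of the basis $e_u$\\
$\E_6$&$X^3/3+Y^4/4$&$4,3$&$0,3,4,6,7,10$\\
$\E_7$&$X^3+XY^3$&$6,4$&$0,4,6,8,10,12,16$\\
$\E_8$&$X^3/3+Y^5/5$&$10,6$&$0,6,10,12,16,18,22,28$
\end{tabular}
\end{center}
Here $e_u$ is the monomial basis of $J=\C[X,Y]/(f_X,f_Y)$, with $e_{12}=X^2$ and $e_{16}=X^2Y$ for $\E_7$. The set $U$ of degrees equals both $\{h-d\}$ and $\{d-2\}$, where $d\in t(G)$. Let $\eta(a,b)$ be the coefficient of $e_{h-2}$ in $ab$. Define $\tau\colon\C[X,Y]\to J$ by
$$\tau\Bigl(\sum c_ue_u+g_1f_X+g_2f_Y\Bigr)=-\partial_Xg_1-\partial_Yg_2.$$

In the next theorem, the identification with the unfolding and (1) are in \cite{Sa,D,He}. Part (2) is the beginning of the expansion in \cite{N,LLSS}, and (3) is in \cite[Section 2]{FS}.

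\begin{theorem}[Saito, Dubrovin, Noumi, Feigin and Silantyev]\label{flat}
Let $F=f+\sum s_de_{h-d}$. There is a graded isomorphism $\C[s_d]\cong R\otimes\C$ under which the product of the critical values of $F$ is a constant multiple of $\Delta$. There are generators $z_d=s_d+(\text{decomposables})$, a polynomial $\mathcal F(z)$ and a constant $\kappa\ne0$ with the following properties. Identify $\partial/\partial z_d$ with $e_{h-d}$, and let $\partial^d$ be the $\eta$-dual basis.
\begin{enumerate}
\item $\{z_a,z_b\}=\kappa(a+b-2)\,\partial^a\partial^b\mathcal F$, and the Saito metric $\partial_{z_h}\{z_a,z_b\}$ is constant.
\item With $z=\sum z_de_{h-d}$, the $\eta$-gradient of $\mathcal F$ is $\frac12z^2+\frac16\tau(z^3)-\frac12z\,\tau(z^2)+O(z^4)$.
\item The Hessian of $z_d$ on $\mathfrak t$ is $\frac{d-1}h\sum_{\beta>0}(\partial_{\beta^\vee}z_d/\beta)\,\beta\otimes\beta$.
\end{enumerate}
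\end{theorem}

Write $[u_1,\dots,u_n]$ for the derivative of $\mathcal F$ at the origin along $e_{u_1},\dots,e_{u_n}$. We have $\partial^d=e_{d-2}$, except that $\partial^{10}=-e_8/3$ for $\E_7$.

\begin{lemma}\label{four}
If $\sum u_a=h-2$, then $[u_1,u_2,u_3]=1$, except that $[4,4,8]=[0,8,8]=-3$ for $\E_7$. The number $[u_1,\dots,u_4]$ is zero unless all $u_a>0$ and $\sum u_a=2h-2$. Under these conditions its values are as follows.
\begin{enumerate}
\item For $\E_6$ it is $-1$, except that $[4,6,6,6]=0$.
\item For $\E_8$ it is $-1$, except that $[10,12,18,18]=0$ and $[12,12,12,22]=-2$.
\item For $\E_7$,
\begin{gather*}
[4,4,10,16]=[4,6,8,16]=[4,8,10,12]=[4,10,10,10]=-\tfrac13,\\
[6,6,6,16]=-\tfrac29,\qquad[4,6,12,12]=\tfrac19,\qquad[6,6,10,12]=-\tfrac19,\\
[6,8,8,12]=-\tfrac23,\qquad[8,8,8,10]=1,\qquad[6,8,10,10]=0.
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{flat}(2), the third derivative along $a,b,c$ is $\eta(ab,c)$. The fourth derivative along $a,b,c,d$ is
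$$\eta\bigl(\tau(abc)-a\tau(bc)-b\tau(ac)-c\tau(ab),\,d\bigr).$$
For $f=X^3/3+Y^n/n$, the degree condition leaves two possibilities. If all four monomials contain $X$, use $\tau(X^3Y^m)=-Y^m$ and $\tau(X^2Y^m)=0$. If only one does, call it $d$ and use $\tau(Y^{n-1+m})=-mY^{m-1}$. For $\E_7$, take $d$ of largest degree and use
\begin{gather*}
\tau(XY^3)=-\tfrac13,\qquad\tau(X^3)=-\tfrac29,\qquad\tau(XY^4)=-\tfrac23Y,\\
\tau(X^3Y)=-\tfrac19Y,\qquad\tau(X^2Y^3)=-\tfrac13X,\qquad\tau(Y^6)=X.\qedhere
\end{gather*}
\end{proof}

Theorem \ref{flat} is a statement over $\C$, and we must reduce it modulo $p$. Extend the $p$-adic valuation to a valuation $v$ of $\C$, with ring $\mathcal O$ and maximal ideal $\mathfrak m$. We are free to replace each $z_d$ by $\lambda^dz_d$, which changes only $\kappa$.

\begin{lemma}\label{integrality}
After such a replacement, $\kappa$ is a unit of $\mathcal O$, and the $z_d$ are congruent modulo $I^3$ to generators of $R\otimes\mathcal O$.
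\end{lemma}

\begin{proof}
Let $x_d$ be generators of $R$.

\emph{Step 1.} Let $d$ be $h$ or $h-\deg Y$, or, for $\E_6$ and $\E_8$, $h-\deg X$. This is a regular number \cite{Sp} which is prime to $p$ and divides exactly one degree. So an element $w\in W$ of order $d$ has a one-dimensional eigenspace, for a primitive $d$-th root of unity, spanned by a regular vector $t_d$. Take $t_d$ primitive over $\mathcal O$. All generators other than $x_d$ vanish at $t_d$, so $x_d(t_d)$ is a unit.

We claim that $\Delta(t_d)$ is a unit. The roots vanishing on $t_d$ modulo $\mathfrak m$ span a $w$-stable lattice, which is a direct summand because $p$ is good. The reduction of its annihilator contains the reduction of $t_d$. Since $p\nmid d$, the annihilator itself contains an eigenvector with the same eigenvalue, hence $t_d$. As $t_d$ is regular, there are no such roots.

\emph{Step 2.} The Jacobian of the $x_d$ is non-zero modulo $p$ by separability, so $\det\{x_a,x_b\}$ is a unit multiple of $\Delta$. Evaluation at $t_h$ shows that the integral matrix $\partial_{x_h}\{x_a,x_b\}$ is invertible at the origin. So the Christoffel symbols of the Saito metric are integral there. They give the quadratic terms of its flat coordinates. After adding integral quadratic terms to the $x_d$, we therefore have $z_d\equiv\lambda_dx_d\bmod I^3$ with $\lambda_d\in\C^\times$.

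Put $v_u=v(\lambda_{h-u})$ and $v_*=v(\kappa)$, and rescale so that $v_0=0$. The invertibility just proved gives
\begin{equation}\label{dual}
v_u+v_{h-2-u}=v_*.
\end{equation}
We claim that, for $n=3,4$,
\begin{equation}\label{ineq}
v_{u_1}+\dots+v_{u_n}\ge v_*\quad\text{whenever }[u_1,\dots,u_n]\ne0.
\end{equation}
If $p\nmid u_1+u_2+2$, then Theorem \ref{flat}(1), Lemma \ref{four} and \eqref{dual} show that the difference of the two sides is the valuation of a coefficient of $\{x_{u_1+2},x_{u_2+2}\}$. So it is non-negative. If $p$ divided $u_a+u_b+2$ for every pair, all $u_a$ would be $-1$ modulo $p$ and hence equal to $q$. This is impossible, since $3\nmid h-2$ and $4\nmid2h-2$.

\emph{Step 3.} On the line through $t_d$ we have $F=f+z_de_{h-d}$. For $d=h$ the product of the critical values is $z_h^\ell$. For the other $d$ of Step 1, it is a power of $z_d$ times a unit. Indeed, for $\E_7$ the critical values are $\frac79z_dY$ with $Y^7=-z_d^2/3$, and for $\E_6,\E_8$ the variables separate. Comparing with Step 1, we obtain $v_{\deg Y}=0$, and also $v_{\deg X}=0$ for $\E_6,\E_8$.

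\emph{Step 4.} For $n=3$, \eqref{dual} and \eqref{ineq} give $v_{u+u'}\le v_u+v_{u'}$ whenever $u,u',u+u'\in U$. So for $\E_6$ and $\E_8$ all $v_u\le0$. Applying \eqref{ineq} to $[4,4,7,7]$ and $[6,16,18,18]$ respectively gives $v_*\ge0$. By \eqref{dual}, all $v_u$ and $v_*$ vanish.

For $\E_7$ we have $v_8\le2v_4=0$. From $[6,6,6,16]$ and $[8,8,8,10]$ we get $0\le v_6\le3v_8$. Hence $v_6=v_8=0$, and \eqref{dual} gives the rest.
\end{proof}

Define $\Theta\in R$ by $P_{2p}=P_2^p+p\Theta$.

\begin{proposition}\label{P1}
There are units $c,c'\in\mathcal O$ and an element $V\in I^2$ such that, modulo $\mathfrak m$ and $I^3$,
$$\P^1z_d\equiv c\,(d-1)\,\partial_{e_q}\partial^d\mathcal F,\qquad\Theta\equiv c'\,\partial_{e_q}^2\mathcal F+\P^1V,\qquad2P_{3p-1}\equiv\P^1\Theta.$$
\end{proposition}

\begin{proof}
The Saito metric is defined over $\Q$ and the degrees are distinct. So some multiple $Z$ of $z_{p+1}$ lies in $R$ and is not divisible by $p$. By Theorem \ref{flat}(3), its Hessian vanishes modulo $p$. Euler's formula then gives $Z\equiv\sum a_{rs}t_rt_s^p$ in coordinates on $\mathfrak t$. The bilinear form $(a_{rs})$ is $W$-invariant, hence a multiple of $K$. So after multiplying $Z$ by a unit, $P_{p+1}=Z+pV_0$ with $V_0\in R$.

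Now $P_{p+1}\equiv\frac12\P^1P_2$ is indecomposable modulo $p$, since $B_2=B(3,2p+1)$. By Lemma \ref{integrality}, $Z$ is a unit times $z_{p+1}$. The first formula now follows from \eqref{gradient} and Theorem \ref{flat}(1).

Let $\Phi$ be the gradient of $P_{p+1}/(p+1)$, so that $\beta(\Phi)\equiv\beta^p\bmod p$ for each root. Both $\sum_\beta\beta(\Phi)^2$ and $\sum_\beta\beta^p\beta(\Phi)$ equal $K(\Phi,\Phi)$. Therefore
$$P_{2p}-K(\Phi,\Phi)=\sum_\beta(\beta(\Phi)-\beta^p)^2\equiv0\mod p^2.$$
Thus $(p+1)^2P_{2p}\equiv\{Z,Z\}+2p\{Z,V_0\}\bmod p^2$. By Theorem \ref{flat}(1), $\{Z,Z\}$ is $p\,\partial_{e_q}^2\mathcal F$ times a unit. Also $V_0$ is a multiple of $Z$ plus a decomposable element, and $\P^1Z\equiv0$ by the first formula. This gives the second formula.

Finally, $\Phi(P_{2p})\equiv2pP_{3p-1}\bmod p^2$ and $\Phi(P_2^p)\in pI^3$, which gives the third.
\end{proof}

\section{Orders of Samelson products}

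Let $(G,p)$ be as in Section 4, and take $\alpha=\be_i$ and $\alpha'=\be_j$. Assume that $k\in t_p(G)$ is congruent to $i+j$ modulo $q$. Put
$$(k',r)=\begin{cases}(k,r_k)&\delta=0\\(p+1,1)&\delta=1\end{cases}\qquad\text{and}\qquad\mu=\frac{i+j-k'}q.$$
Then $\nu=\nu(i,j)=\max\{0,\,2\mu+r_i+r_j-r-2\}$. Inspection of the types shows that $\mu\le r$ in every case. We say that $H_{k'+sq}$ has \emph{level} $s$. Since $H_2=0$, the subspace $H_G$ is the sum of the levels $0,\dots,r-1$.

By \eqref{Adams}, $\ch\widetilde K(\Sigma A_l)=\exp(T/p)\widetilde H^*(\Sigma A_l;\Z_{(p)})$ for an integral operator $T$ lifting $-\P^1$. Extending $T$ as a derivation, we get $L=\exp(T/p)\widetilde H^*(Y;\Z_{(p)})$.

\begin{lemma}\label{shape}
The class $\xi_k$ can be chosen so that $\omega(\xi_k)=\sum_{s\ge r}w_s/p^s$, where $w_s$ is integral of level $s$ and $w_s\equiv\frac{r!}{s!}T^{s-r}w_r\bmod p$. Up to a unit, $w_r$ is $\partial(\P^1)^rx_k$ modulo $p$ if $\delta=0$, and $\partial\Theta$ if $\delta=1$.
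\end{lemma}

\begin{proof}
Only $s\le r+2\le4<p$ occurs. For $\delta=0$ the lemma follows from \eqref{Adams}, since $\partial$ commutes with $\P^1$.

For $\delta=1$, take for $\xi_2$ the relevant Adams summand of the reduced adjoint representation. Then
$$\omega(\xi_2)=\frac{p\,\partial\Theta}{(2p)!}+\frac{\partial P_{3p-1}}{(3p-1)!}+\frac{\partial P_{4p-2}}{(4p-2)!}.$$
The numbers $(2p)!/p^2$, $(3p-1)!/p^2$ and $(4p-2)!/p^3$ are $2,-2,-6$ modulo $p$. By Proposition \ref{P1} and $\P^1P_{3p-1}\equiv-P_{4p-2}$, we have $\partial P_{3p-1}\equiv-\frac12T\partial\Theta$ and $\partial P_{4p-2}\equiv-\frac12T^2\partial\Theta$. Hence $w_1,w_2,w_3$ are congruent to $\frac12\partial\Theta$, $\frac14T\partial\Theta$ and $\frac1{12}T^2\partial\Theta$.
\end{proof}

\begin{proposition}\label{bound}
The order of $\langle\be_i,\be_j\rangle$ divides $p^\nu$. If $\nu>0$, it equals $p^\nu$ if and only if $w_r\notin T^rH_{k'}$ modulo $p$.
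\end{proposition}

\begin{proof}
By Proposition \ref{criterion} we must compute $o(\xi_k)$. Call a basis $n_a,\dots,n_b$ of a summand of $\widetilde H^*(Y;\Z_{(p)})$ a chain $[a,b]$ if $n_s$ has level $s$, $Tn_s=n_{s+1}$ and $Tn_b=0$. This group is the sum of a chain $[\mu,\mu+r_i+r_j-2]$ and, if $r_i=r_j=2$, a chain $[\mu+1,\mu+1]$. The subgroups $L$ and $H_G$ split accordingly. Consider the component of $\omega(\xi_k)$ on one chain, and let $\lambda n_r$ be the component of $w_r$.

(i) Let $a\ge r$. The order divides $p^b$. If $a=r$, apply $p^b\exp(-T/p)$. The coefficient of $n_b$ is then congruent to
$$\lambda\,r!\sum_{l=0}^{b-r}\frac{(-1)^l}{l!\,(b-l)!}=\pm\lambda\,\frac{r!}{b!}\binom{b-1}{b-r}.$$
So the order is $p^b$ exactly when $\lambda$ is a unit.

(ii) Let $a\le0$, so that $b\le2$. The group $L+H_G$ contains $\exp(T/p)n_0$. It also contains $n_2/p$, as one sees from $\exp(T/p)(pn_0-n_1)$. If $r=2$, it contains $n_2/p^2$. If $r=1$, subtracting $\lambda\exp(T/p)n_0$ from our component leaves an integral multiple of $n_2/p$ modulo $H_G$. In both cases the component is trivial.

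(iii) Let $a=1$, $r=2$ and $b\in\{2,3\}$. Modulo $H_G$, the lattice is spanned by $n_2/p+n_3/2p^2$ and $n_3/p$, where $n_3=0$ if $b=2$. Our component is $\lambda n_2/p^2+\lambda'n_3/p^3$ with $\lambda'\equiv\lambda/3$. So its order divides $p^{b-1}$, with equality exactly when $\lambda$ is a unit.

Chains with $b<r$ contribute nothing. If $\mu=r$, the first chain has $b=\nu$, and the second has order dividing $p^{\nu-1}$. If $(\mu,r)=(0,1)$, only the second chain contributes, and it exists exactly when $\nu=1$. If $(\mu,r)=(1,2)$, the first chain has $b-1=\nu$, and the second exists exactly when $\nu=2$. If $\mu\le r-2$, nothing contributes and $\nu=0$. In each case the statement follows.
\end{proof}

We now compute $w_r$. Let $y_d$ be the pullback of $z_d$ to $\Sigma A_i$ or $\Sigma A_j$, and omit tensor signs. Let $\Pi$ be the derivation with $\Pi y_d=(d-1)y_{d+q}$, so that $T\equiv-c\,\Pi$. Put
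$$V_d=\sum[q,\,d-2,\,h-a,\,h-b]\,y_ay_b\qquad(a\in D_i,\ b\in D_j,\ a+b=d+q).$$
By Proposition \ref{P1} and Lemma \ref{shape}, up to a unit and modulo $\mathfrak m$ and $T^rH_{k'}$, the class $w_r$ equals
\begin{equation}\label{w}
w=\begin{cases}V_{k'}&r=1\\(k-2)V_{k+q}+\Pi V_k&r=2.\end{cases}
\end{equation}
Here we use that $k-1$ is a unit for $k\in t_p(G)$.

\begin{lemma}\label{bottom}
If $\mu=r$, then $w\not\equiv0$, and so $\langle\be_i,\be_j\rangle$ has order $p^\nu$.
\end{lemma}

\begin{proof}
In this case $H_{k'}=0$. If $r=2$, then $V_k=0$ and $k-2$ is a unit. So $w$ is a unit times $[q,d-2,h-i,h-j]\,y_iy_j$, where $d=\max D_k$. Since $d$ is largest in its class and $i,j$ are least in theirs, each of the last three entries $u$ satisfies $u+q\notin U$. In particular $u\ne0$.

By Lemma \ref{four}, the coefficient is a unit unless it is $[4,6,6,6]$, $[6,8,10,10]$ or $[10,12,18,18]$. If one of these has $q$ as an entry, then another entry $u$ has $u+q\in U$. Indeed, take $u=6,4$ for $q=4,6$ in $\E_6$; take $u=6$ for $q=10$ in $\E_7$; and take $u=18,10,10$ for $q=10,12,18$ in $\E_8$. So these three do not occur.
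\end{proof}

The remaining cases with $\nu>0$ have $\mu=r-1$. Table \ref{table} lists all of them, with $w$ read off from \eqref{w} and Lemma \ref{four}. Its last column gives a generator of $\Pi^rH_{k'}$ when $w\ne0$.

\begin{table}[htbp]
\caption{}\label{table}
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llllll}
$(G,p)$&$(i,j)$&$k$&$\nu$&$w$&$\Pi^rH_{k'}$\\\hline
$(\E_6,7)$&$(2,6)$&$2$&$1$&$0$&\\
&$(6,6)$&$6$&$2$&$0$&\\
$(\E_7,11)$&$(2,8)$&$10$&$1$&$0$&\\
&$(8,10)$&$8$&$1$&$0$&\\
$(\E_7,13)$&$(2,6)$&$8$&$1$&$\frac19y_{14}y_6$&$y_{14}y_6+5y_2y_{18}$\\
&$(6,6)$&$12$&$1$&$0$&\\
&$(6,12)$&$6$&$1$&$\frac59y_{18}y_{12}$&$0$\\
$(\E_8,13)$&$(2,12)$&$2$&$1$&$-y_{14}y_{12}-y_2y_{24}$&$y_{14}y_{12}+11y_2y_{24}$\\
&$(2,18)$&$8$&$2$&$-7y_{14}y_{18}-17y_2y_{30}$&$0$\\
&$(8,12)$&$8$&$2$&$-7y_{20}y_{12}-17y_8y_{24}$&$0$\\
&$(12,12)$&$12$&$2$&$-10(y_{12}y_{24}+y_{24}y_{12})$&$0$\\
&$(12,18)$&$18$&$2$&$-27y_{24}y_{18}-17y_{12}y_{30}$&$0$\\
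$(\E_8,19)$&$(2,12)$&$14$&$1$&$0$&\\
&$(12,12)$&$24$&$1$&$0$&\\
&$(12,18)$&$12$&$1$&$0$&
\end{tabular}
\end{table}

Proposition \ref{bound} decides every row except the second, where it shows only that the order divides $7$. We settle that row in $\F_4$, and confirm the first row at the same time.

\begin{proposition}\label{F4}
In $\F_4$ at $p=7$, the products $\langle\be_2,\be_6\rangle$ and $\langle\be_6,\be_6\rangle$ are trivial.
\end{proposition}

\begin{proof}
The long roots are $\pm t_a\pm t_b$ for $1\le a<b\le4$. Put $s_m=\sum_at_a^{2m}$ and
$$Q_{2m}=\sum_{a<b}\bigl((t_a+t_b)^{2m}+(t_a-t_b)^{2m}\bigr)=(8-2^{2m-1})s_m+\sum_{0<l<m}\binom{2m}{2l}s_ls_{m-l}.$$
Let $p_a$ be the elementary symmetric polynomials in $t_1^2,\dots,t_4^2$. Newton's identities give the following values.
\begin{itemize}
\item For $p_1=p_2=0$: $Q_2=0$, $Q_6=-72p_3$, $Q_8=480p_4$, $Q_{14}=-14784p_3p_4$.
\item For $p_3=p_4=0$, modulo $p_1^2$: $Q_2=6p_1$, $Q_6=12p_1p_2$, $Q_8=40p_2^2$, $Q_{12}=120p_2^3$, $Q_{14}=868p_1p_2^3$, $Q_{20}=2040p_2^5$.
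\item For $p_1=0$, $p_2=6$, $p_4=-3$, modulo $p_3^2$: $Q_2=Q_8=0$, $Q_6=-72p_3$, $Q_{12}=103680$, $Q_{18}=-3483648p_3$, $Q_{24}=1792917504$.
\end{itemize}
So $Q_2,Q_6,Q_8,Q_{12}$ are generators, and modulo $I^3$
\begin{gather*}
Q_{14}\equiv\tfrac{77}{180}Q_6Q_8+\tfrac{497}{540}Q_2Q_{12},\qquad Q_{20}\equiv\tfrac{17}{40}Q_8Q_{12},\\
Q_{18}\equiv\tfrac7{15}Q_6Q_{12},\qquad Q_{24}\equiv\tfrac{1351}{8100}Q_{12}^2.
\end{gather*}
Half the difference of the adjoint and the $26$-dimensional representations has $\ch_m=Q_m/m!$ for even $m>0$. Take $\xi_2$ and $\xi_6$ to be its reduced Adams summands, and let $u_d$ be the pullback of $Q_d/d!$. For $(i,j)=(2,6)$ and $(6,6)$ respectively, we get
\begin{align*}
\omega(\xi_2)&=\tfrac{71}{7020}\,u_2u_{12}+\tfrac1{7020}\,u_8u_6+\tfrac1{296400}\,u_8u_{12},\\
\omega(\xi_6)&=\tfrac1{39780}\bigl(u_6u_{12}+u_{12}u_6+\tfrac{193}{39330}\,u_{12}u_{12}\bigr).
\end{align*}
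All six coefficients are $-1$ modulo $7$.

The lattice $\ch\widetilde K(\Sigma A_l)$ is spanned by $u_l+u_{l+6}$ and $7u_{l+6}$, and $u_iu_j\in H_G$. So $L+H_G$ contains
$$u_iu_{j+6}+u_{i+6}u_j+u_{i+6}u_{j+6}$$
and $7$ times each of its three terms. Thus both classes lie in $L+H_G$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{AB} we may work with $\langle\be_i,\be_j\rangle$. If no $k$ is congruent to $i+j$, the product is trivial by Proposition \ref{criterion}. This covers $\G_2$ at $5$. If $G$ is $p$-regular, use Theorem \ref{known}(1); a non-trivial product then lies in a group $\Z/p$. The case of $\F_4$ follows from that of $\E_6$ by \eqref{Harris}. The remaining cases follow from Proposition \ref{bound}, Lemma \ref{bottom}, Table \ref{table} and Proposition \ref{F4}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{commutator}]
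The identity of $G$ is a product of maps factoring through the $\epsilon_i$. So the commutator map is a product of conjugates of pullbacks of the $\langle\epsilon_i,\epsilon_j\rangle$. The group $[G\wedge G,G]$ has class at most $\mathrm{cat}\,G\le\sum r_i<p$, and we conclude as in Lemma \ref{AB}. For $\F_4$ at $7$ we have $t_7(\F_4)=\{2,6\}$. The product $\langle\epsilon_2,\epsilon_2\rangle$ is trivial by Proposition \ref{criterion}, and the other two are trivial by Proposition \ref{F4} and Lemma \ref{AB}.
\end{proof}

\section{Small primes}

In the situation of Theorem \ref{small}, the decomposition has more than one factor only for
$$\E_6\simeq_{(3)}\F_4\times B(9,17)\qquad\text{and}\qquad\E_8\simeq_{(5)}B_2\times B(15,23,39,47).$$
Write $\epsilon_j$ for the inclusion of the second factor, so that $j=5$ and $j=8$ respectively.

\begin{lemma}\label{homology}
In both cases $\langle\epsilon_2,\epsilon_2\rangle$ and $\langle\epsilon_2,\epsilon_j\rangle$ are non-trivial.
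\end{lemma}

\begin{proof}
If a product is trivial, the images of the two factors commute in the mod $p$ Pontrjagin ring. In this proof subscripts denote dimensions. By \cite{KM,Ko}, up to non-zero coefficients, the reduced coproducts of suitable cohomology generators are
\begin{alignat*}{3}
\E_6&\colon\quad&x_{11}&\mapsto x_8\otimes x_3,\qquad&x_{17}&\mapsto x_8\otimes x_9,\\
\E_8&\colon\quad&x_{15}&\mapsto x_{12}\otimes x_3,\qquad&x_{27}&\mapsto x_{12}\otimes x_{15}+x_{12}^2\otimes x_3.
\end{alignat*}
The homology classes dual to $x_3$ and to $x_8$, respectively $x_{12}$, come from the first factor by connectivity. The bottom cell of the second factor pairs non-trivially with $x_9$, respectively $x_{15}$. So the displayed generators detect the required commutators.
\end{proof}

\begin{lemma}\label{spheres}
In both cases $\langle\epsilon_j,\epsilon_j\rangle$ is non-trivial.
\end{lemma}

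\begin{proof}
Integrally $\pi_9(\E_6)\cong\pi_{15}(\E_8)\cong\Z$ \cite{BS}, so every element $\alpha$ of these groups factors through $\epsilon_j$. By Proposition \ref{criterion}, it suffices to find $\alpha$ and $\xi$ with $\omega(\xi)$ not integral, where $\alpha'=\alpha$.

For $\E_6$, let $\alpha$ come from $\theta\colon S^9\to\Spin(10)$. Let $\xi$ be the $27$-dimensional representation, which restricts to the sum of the vector, a half-spin and the trivial representation. At the point $t_a=e^{2\pi\sqrt{-1}a/5}$ of the Cartan algebra of $\Spin(10)$, the classes $p_1,\dots,p_4$ vanish and the Euler class $e$ is $1$. The sum of the tenth powers of the weights there is $630$. So $\ch_{10}\xi$ restricts to $630\,e^2/10!$ modulo $p_1,\dots,p_4$. Since $\theta^*e$ is twice a generator, $\omega(\xi)$ has $3$-adic valuation $2-4<0$.

For $\E_8$, let $\alpha$ be the bottom cell of the factor $B(15,23)$ of $\F_4\subset\E_8$, and let $\xi$ be the adjoint representation. Its non-zero weights on $\F_4$ are the long roots, with multiplicity $1$, and the short roots, with multiplicity $8$. Let $\zeta$ be a primitive eighth root of unity and put $t=(1,\zeta,\zeta^2,\zeta^3)$. All generators of $H^*(B\F_4;\Z_{(5)})$ vanish at $t$ except the one $x$ of dimension $16$, so $x(t)$ is a unit. The sums of the sixteenth powers of the short and of the long roots at $t$ are $585$ and $256\cdot585$. So modulo the other generators, $\ch_{16}\xi$ restricts to a unit times $264\cdot585\,x^2/16!$. Since $\alpha^*x$ is a generator, $\omega(\xi)$ has $5$-adic valuation $1-3<0$.
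\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
When there is one factor, the claim is that $G$ is not homotopy commutative, and this is known. For $p=2$ it is Hubbuck's theorem \cite{Hu}. For $\G_2$ at $3$, the Samelson square of $S^3$ generates $\pi_6(\G_2)\cong\Z/3$ (see \cite{O}). For $\F_4,\E_7,\E_8$ at $3$, the homology has $3$-torsion, so the mod $3$ Pontrjagin ring is not commutative \cite{Ka}. The two cases with two factors are Lemmas \ref{homology} and \ref{spheres}.
\end{proof}

\end{document}
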